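\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pdeg}{pdeg}
\DeclareMathOperator{\wdeg}{wdeg}
\DeclareMathOperator{\mult}{mult}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\C}{\mathcal C}

\begin{document}

\title{Sharp bounds for weight multiplicities in modular representations of the special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a $p$-restricted simple module for $SL_{n+1}$ in characteristic $p$ such that $M$ and its dual have polynomial degree greater than $n$. We prove that either all weight spaces of $M$ are one-dimensional, or some weight has multiplicity at least $n-1$ (at least $n$ if $p=2$ and $n$ is even). This is best possible for all $n\ge3$ and all $p$, and replaces the estimate $\sqrt n/p-1$ of Baranov, Osinovskaya and Suprunenko. Outside one explicit family the bound improves to $2n-28$. We also describe the structure of arbitrary simple modules whose weight multiplicities do not exceed $n/2$.
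\end{abstract}

\section{Introduction}

Fix an algebraically closed field $K$ of characteristic $p>0$ and put $G_n=SL_{n+1}(K)$. We write $\Irr G_n$ for the set of simple rational $G_n$-modules and $\Irr^pG_n$ for the set of $p$-restricted ones. The fundamental weights are $\omega_1,\dots,\omega_n$, and $\omega_0=\omega_{n+1}=0$. The \emph{weight degree} $\wdeg M$ of a module $M$ is its largest weight multiplicity. If $M$ is simple with highest weight $\omega(M)=\sum a_i\omega_i$, set
\[
\pdeg M=\sum_i ia_i,\qquad \delta(M)=\sum_i a_i,\qquad d(M)=\min\{\pdeg M,\pdeg M^*\}.
\]
The first of these numbers is the \emph{polynomial degree} of $M$.

By results of Seitz \cite{Seitz} and of Zalesskii and Suprunenko \cite{ZS1}, a module $M\in\Irr^pG_n$ has weight degree $1$ exactly when $\omega(M)$ belongs to
\[
\Omega_p(G_n)=\{\omega_k,\ (p-1-a)\omega_k+a\omega_{k+1}\mid 0\le k\le n,\ 0\le a\le p-1\}.
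\]
These modules are the exterior and the truncated symmetric powers of the natural module. For the other classical groups of rank $n\ge8$ and odd $p$, a weight degree greater than $1$ is at least $n-7$; see \cite[Theorem 1.2]{BOS} and the references there. For type $A$, Baranov, Osinovskaya and Suprunenko proved the following.

\begin{theorem}[{\cite[Theorem 1.3]{BOS}}]\label{old}
Let $M\in\Irr^pG_n$, $\omega(M)\notin\Omega_p(G_n)$ and $d=d(M)$. If $d>n\ge16$, then $\wdeg M>\sqrt n/p-1$. If $d\le n$, then $d-2\le\wdeg M\le d!$.
\end{theorem}

They expected the true bound in the first case to be close to $n$. We know of no later improvement. Related work treats the modules whose nonzero weights have multiplicity $1$ \cite{TZ} and, in characteristic $0$, the modules of weight degree $2$ \cite{Z}. Our main result gives the exact bound in all characteristics.

\begin{theorem}\label{main}
Let $n\ge3$, $M\in\Irr^pG_n$, $\omega(M)\notin\Omega_p(G_n)$ and $d=d(M)$.
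\begin{itemize}
\item[$(i)$] If $d>n$, then
\[
\wdeg M\ge\begin{cases} n&\text{if $p=2$ and $n$ is even},\\ n-1&\text{otherwise}.\end{cases}
\]
This bound is attained for every $n$ and $p$.
\item[$(ii)$] If $d\le n+1$, then $\wdeg M$ is the dimension of the simple module for the symmetric group $\Sigma_d$ that the Schur functor assigns to $M$ or $M^*$. In particular, $d-2\le\wdeg M<\sqrt{d!}$.
\end{itemize}
\end{theorem}

The modules at or near the bound form a single family. For $n\ge3$ and $n+1\le e\le(n+1)(p-1)$, let $E_n(e)$ be the simple $G_n$-module with highest weight
\[
\begin{cases}
(e-2)\omega_1+\omega_2&\text{if } e<p,\\
(p-3)\omega_1+\omega_3&\text{if } e=p,\\
\omega_1+(p-1-a)\omega_k+a\omega_{k+1}&\text{if } e>p,
\end{cases}
\]
where in the last case $e-1=k(p-1)+a$ with $0\le a<p-1$. Call these modules and their duals \emph{exceptional}.

\begin{theorem}\label{gap}
Let $n\ge3$.
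\begin{itemize}
\item[$(i)$] The module $E_n(e)$ is $p$-restricted and $d(E_n(e))>n$. Its weight degree is $n-1$ if $p\mid e$, and $n$ otherwise.
\item[$(ii)$] If $M\in\Irr^pG_n$ is not exceptional, $\omega(M)\notin\Omega_p(G_n)$ and $d(M)>n$, then $\wdeg M\ge2n-28$.
\end{itemize}
\end{theorem}

For $n\ge29$ this determines all $M\in\Irr^pG_n$ with $d(M)>n$ and $\wdeg M\le n$. The coefficient $2$ is optimal for $p\ne3$. We have not optimized the constant $28$, and we do not list the extremal modules for $n\le28$.

Now let $M\in\Irr G_n$ be arbitrary. By the Steinberg tensor product theorem, $M=\bigotimes_{k\ge0}M_k^{[k]}$, where $M_k\in\Irr^pG_n$ and $[k]$ denotes the $k$th Frobenius twist. Call $s\ge0$ a \emph{cut} if $\sum_{k<s}p^k\delta(M_k)<p^s$. For consecutive cuts $s<s'$, call $\bigotimes_{s\le k<s'}M_k^{[k-s]}$ a \emph{segment} of $M$. All but finitely many segments are trivial.

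\begin{theorem}\label{nonres}
Let $n\ge3$ and $M\in\Irr G_n$. Then $\wdeg M$ is the product of the weight degrees of the segments of $M$. Let $B=\bigotimes_kB_k^{[k]}$, with $B_k\in\Irr^pG_n$, be a segment such that $w=\wdeg B\le n/2$. Then one of the following holds:
\begin{itemize}
\item[$(a)$] $\omega(B)\in\Omega_p(G_n)$;
\item[$(b)$] $\pdeg B_k\le w+2$ for all $k$;
\item[$(c)$] $\pdeg B_k^*\le w+2$ for all $k$.
\end{itemize}
The bound $n/2$ cannot in general be replaced by $(n+1)/2$.
\end{theorem}

As in \cite{BOS}, we use the Schur functor, James's bounds for symmetric groups and an estimate of Kleshchev. In \cite{BOS} the Schur functor is applied to a subgroup of $G_n$, chosen so that the polynomial degree is at most the rank. Here it is applied in the full degree $d$, however large, and every weight space of $M$ becomes a subspace of one simple $\Sigma_d$-module. Intersecting these subspaces shows that the weight degree grows strictly with the rank (Proposition~\ref{strict}). This is the main new step.

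\section{Notation and preliminaries}

For a dominant weight $\lambda\in\mathbb Z^m$, let $L(\lambda)$ be the simple $GL_m(K)$-module with highest weight $\lambda$, and let $\mult_\lambda(\mu)$ be the multiplicity of $\mu$ in it. The standard basis of $\mathbb Z^m$ is $\varepsilon_1,\dots,\varepsilon_m$, and $V$ is the natural module. By Smith's theorem \cite{Smith}, if $\lambda_m=\mu_m$, then $\mult_\lambda(\mu)$ is unchanged when both last coordinates are deleted. So for a partition $\lambda$ the number $\mult_\lambda(\mu)$ depends only on the multiset of nonzero coordinates of $\mu$.

If a partition $\lambda$ has at most $m$ parts, let $w_m(\lambda)$ be the weight degree of the $GL_m(K)$-module $L(\lambda)$. A partition is \emph{restricted} if $\lambda_i-\lambda_{i+1}<p$ for all $i\ge1$. To $M\in\Irr^pG_n$ with $\omega(M)=\sum a_i\omega_i$ we attach the restricted partition $\lambda(M)$ with parts $a_i+\dots+a_n$, $1\le i\le n$. Then
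\begin{equation}\label{basic}
\begin{gathered}
|\lambda(M)|=\pdeg M,\qquad \wdeg M=w_{n+1}(\lambda(M)),\\
\pdeg M+\pdeg M^*=(n+1)\delta(M).
\end{gathered}
\end{equation}

\begin{theorem}[Suprunenko \cite{Sup}, Premet \cite{Pr}]\label{sat}
Let $\lambda\in\mathbb Z^m$ be dominant with $\lambda_i-\lambda_{i+1}<p$ for $i<m$. Then $\mu$ is a weight of $L(\lambda)$ if and only if its decreasing rearrangement is dominated by $\lambda$.
\end{theorem}

\begin{lemma}\label{Kle}
Let $M\in\Irr^pG_n$ and $\omega(M)=\sum a_i\omega_i$. If $i<k$ and $a_ia_k\ne0$, then $\wdeg M\ge k-i$. If also $a_j\ne0$ for some $j$ with $i<j<k$, then $\wdeg M\ge(j-i)(k-j)+1$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ be the differences between consecutive indices $t$ with $a_t\ne0$. An estimate of Kleshchev, stated in the proof of \cite[Lemma 3.7]{BOS}, says that $\wdeg M$ is at least the continuant $[g_1,\dots,g_r]$. Here $[\,]=1$, $[g_1]=g_1$ and $[g_1,\dots,g_r]=g_1[g_2,\dots,g_r]+[g_3,\dots,g_r]$. For $0<s<r$, Euler's identity for continuants gives
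\[
[g_1,\dots,g_r]\ge[g_1,\dots,g_s][g_{s+1},\dots,g_r]+1.
\]
By induction $[g_1,\dots,g_r]\ge\sum g_t$, and both assertions follow.
\end{proof}

Write $d=k(p-1)+a$ with $0\le a<p-1$, and put $\tau(d)=((p-1)^k,a)$. The truncated symmetric power $T^d$ of $V$ is the simple module $L(\tau(d))$ \cite{ZS2}. Its weights are the vectors with sum $d$ and coordinates in $\{0,\dots,p-1\}$, each with multiplicity $1$. Its dual as a $G_n$-module is $T^{(n+1)(p-1)-d}$. For $M\in\Irr^pG_n$ we have $\omega(M)\in\Omega_p(G_n)$ if and only if $\lambda(M)$ has the form $\tau(d)$, $(1^d)$ or $(c^n)$.

For a partition $\lambda$ of $d$, let $D_\lambda$ be the $(1^d)$-weight space of the $GL_d(K)$-module $L(\lambda)$. The group $\Sigma_d$ acts on it by permutation matrices. By \cite[Section 6.4]{Green}, $D_\lambda\ne0$ exactly when $\lambda$ is restricted, and these $D_\lambda$ form a complete set of pairwise nonisomorphic simple $K\Sigma_d$-modules. In the notation of \cite{JB}, $D_\lambda\cong D^{\lambda'}\otimes\sgn$, where $\lambda'$ is the conjugate partition. The modules $D_{\tau(d)}$ and $D_{(1^d)}$ are the trivial module and the sign module.

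\begin{theorem}[James \cite{J}; see also \cite{JB,Mu}]\label{James}
Let $D$ be a simple $K\Sigma_d$-module with $\dim D>1$.
\begin{itemize}
\item[$(i)$] $\dim D\ge d-2$, and $\dim D\ge d-1$ if $p=2$ and $d$ is odd.
\item[$(ii)$] If $d\ge15$ and $\dim D<3d$, then $D$ is $D^{(d-1,1)}$ or $D^{(d-1,1)}\otimes\sgn$.
\end{itemize}
\end{theorem}

\section{Weight spaces and Young subgroups}

In this section $\lambda$ is a restricted partition of $d$ and $D=D_\lambda$. If $\lambda\ne\tau(d)$, then $D$ has no nonzero vector fixed by $\Sigma_d$. We say that a subspace is \emph{fixed} by a group if each of its vectors is.

Let $\Sigma(X)$ be the symmetric group on a set $X$. For a partition $\X$ of the set $\{1,\dots,d\}$ into blocks, let $s_\X\in K\Sigma_d$ be the sum of the elements of the Young subgroup $\prod_{X\in\X}\Sigma(X)$, and put
\[
D(\X)=s_\X D.
\]
This space is fixed by the Young subgroup, and $\sigma D(\X)=D(\sigma\X)$ for $\sigma\in\Sigma_d$. If $\Y$ refines $\X$, then $s_\X\in s_\Y K\Sigma_d$, and so $D(\X)\subset D(\Y)$. We shall often use that $\Sigma(X)$ and $\Sigma(Y)$ generate $\Sigma(X\cup Y)$ when $X\cap Y\neq\varnothing$.

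The first lemma is a formal consequence of the theory in \cite[Chapter 6]{Green}.

\begin{lemma}\label{norm}
If $\mu$ is the sequence of block sizes of $\X$, then $\mult_\lambda(\mu)=\dim D(\X)$.
\end{lemma}

\begin{proof}
Take $\dim V=d$ and put $A=K\Sigma_d$. Then $L=L(\lambda)$ is a simple module for the Schur algebra $S=\operatorname{End}_A(V^{\otimes d})$. Let $\xi,\xi_\mu\in S$ be the projections onto the weight spaces of weights $(1^d)$ and $\mu$. As right $A$-modules these weight spaces are $A$ and $s_\X A$. The algebra $\xi S\xi$ is $A$ acting by left multiplication, and $\xi L=D$.

Let $\iota\colon s_\X A\to A$ be the inclusion and $\pi\colon A\to s_\X A$ left multiplication by $s_\X$. Since $A$ is injective and projective over itself, $\xi S\xi_\mu=A\iota$ and $\xi_\mu S\xi=\pi A$. If $0\ne v\in\xi_\mu L$, then $D=\xi Sv=A\iota v$, so $\iota$ is injective on $\xi_\mu L$. Also $\xi_\mu L=\xi_\mu SD=\pi D$. Hence $\xi_\mu L\cong\iota\pi D=s_\X D$.
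\end{proof}

\begin{corollary}\label{stable}
Let $\lambda$ have at most $m$ parts. If $m\le d$, then $w_m(\lambda)$ is the maximum of $\dim D(\X)$ over all $\X$ with exactly $m$ blocks. If $m\ge d$, then $w_m(\lambda)=\dim D$.
\end{corollary}

\begin{proof}
Refining $\X$ can only enlarge $D(\X)$.
\end{proof}

For $d\ge4$ put
\[
\eta(d)=\begin{cases}(d-1,1)&\text{if } d<p,\\ (p-2,1,1)&\text{if } d=p,\\ \tau(d-1)+\varepsilon_1&\text{if } d>p.\end{cases}
\]
The first part of $\eta(d)$ exceeds the second, and $E_n(e)$ is the restriction of $L(\eta(e))$ to $G_n$.

\begin{lemma}\label{eta}
We have $D_{\eta(d)}\cong D^{(d-1,1)}$. Let $\mu$ be a vector of nonnegative integers with sum $d$ and $m$ nonzero coordinates. If some $\mu_i\ge p$, then $\mult_{\eta(d)}(\mu)\le1$. Otherwise $\mult_{\eta(d)}(\mu)$ is $m-2$ if $p\mid d$, and $m-1$ if $p\nmid d$.
\end{lemma}

\begin{proof}
Choose $\lambda$ with $D_\lambda\cong D^{(d-1,1)}$. The $(1^d)$-weight space of $T^{d-1}\otimes V$ is the natural permutation module $P$. The composition factors of $P$ are $D_\lambda$, once, and the trivial module, twice if $p\mid d$ and once otherwise. So the composition factors of $T^{d-1}\otimes V$ with restricted highest weight are $L(\lambda)$ and $T^d$.

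If some $\mu_i\ge p$, then $\mu$ has multiplicity at most $1$ in $T^{d-1}\otimes V$, and hence in $L(\lambda)$. Otherwise the Young subgroup has order prime to $p$, so $D(\X)$ is its full fixed space. Its fixed space on $P$ has dimension $m$, which gives the stated formula for $\mult_\lambda(\mu)$.

For $d\le p$ all parts of $\lambda$ are less than $p$, and this formula shows that $\lambda=\eta(d)$. For $d>p$, the highest weight $\eta(d)$ of $T^{d-1}\otimes V$ is restricted and differs from $\tau(d)$, so again $\lambda=\eta(d)$.
\end{proof}

\begin{lemma}\label{exch}
Let $X,Y$ be blocks of $\X$ with $|X|>|Y|$. Let $\Y$ be obtained by splitting $X$ into $T$ and $X\setminus T$, where $|T|=|X|-|Y|$. Then the vectors of $D(\X)$ fixed by $\Sigma(X\cup Y)$ form a subspace of codimension at most $\dim D(\Y)-\dim D(\X)$.
\end{lemma}

\begin{proof}
Form $\X'$ by moving $T$ from $X$ to $Y$. It has the same block sizes as $\X$, and $\Y$ refines both. Thus $D(\X)$ and $D(\X')$ are subspaces of $D(\Y)$ of equal dimension. Their intersection has codimension at most $\dim D(\Y)-\dim D(\X)$ in $D(\X)$, and it is fixed by $\Sigma(X)$ and $\Sigma(Y\cup T)$.
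\end{proof}

\begin{proposition}\label{strict}
Let $\lambda$ have at most $m$ parts, where $m<d$. Assume that $\lambda\ne\tau(d)$ and that $\lambda$ is not of the form $(c^m)$. Then $w_{m+1}(\lambda)>w_m(\lambda)$.
\end{proposition}

\begin{proof}
Suppose not. Choose $\X$ with $m$ blocks such that $W=D(\X)$ has dimension $w_m(\lambda)>0$. Then
\begin{equation}\label{nogrowth}
D(\Y)=W\quad\text{for every refinement $\Y$ of $\X$ with $m+1$ blocks.}
\end{equation}
By Lemma~\ref{exch}, $W$ is fixed by $\Sigma(X\cup Y)$ for any two blocks $X,Y$ of different sizes. If such blocks exist, these groups generate $\Sigma_d$, a contradiction. So all blocks have the same size $c=d/m\ge2$. Also $m\ge2$, since $\lambda\ne(c^m)$.

Take $x\in X\in\X$ and form $\Y$ by detaching $x$ from $X$. We have $s_\X=(1+\sum_{y\in X\setminus\{x\}}(x\,y))s_\Y$. Since $W$ is fixed by $\Sigma(X)$, (\ref{nogrowth}) gives $W=cW$. Hence $p\nmid c$.

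Next move $x$ into another block $Y$. The new partition $\X'$ is refined by $\Y$, so $D(\X')\subset W$. Therefore $D(\X')$ is fixed by $\Sigma(X)$ and by $\Sigma(Y\cup\{x\})$. By conjugation we obtain:
\begin{itemize}
\item[$(*)$] if $\X'$ has a block $A$ of size $c+1$, a block $B$ of size $c-1$ and $m-2$ blocks of size $c$, then $D(\X')$ is fixed by $\Sigma(A\cup B)$.
\end{itemize}
Fix such an $\X'$. As $\lambda\ne(c^m)$, the partition $\lambda$ dominates $(c+1,c^{m-2},c-1)$. By Theorem~\ref{sat} there is a nonzero $u\in D(\X')$. We claim that $u$ is fixed by $\Sigma(A\cup B\cup C)$ for each block $C$ of size $c$. Together with $(*)$, this shows that $u$ is fixed by $\Sigma_d$, which is the desired contradiction.

Put $R=A\cup B\cup C$. By $(*)$, $u$ is fixed by the stabilizer of $C$ in $\Sigma(R)$. So we may define $[\sigma C]=\sigma u$ for $\sigma\in\Sigma(R)$. Take $z\in C$ and put $Y=B\cup\{z\}$ and $Z=C\setminus\{z\}$. Let $\Y'$ be obtained from $\X'$ by detaching $z$, and $\X''$ by moving $z$ into $B$. Then $u\in D(\Y')$ and $s_{\X''}=(1+\sum_{y\in B}(y\,z))s_{\Y'}$. Hence
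\[
\sum_{y\in Y}[Z\cup\{y\}]=u+\sum_{y\in B}(y\,z)u\in D(\X'').
\]
By $(*)$ for $\X''$, this vector is fixed by $\Sigma(A\cup Z)=\Sigma(R\setminus Y)$. Applying elements of $\Sigma(R)$, we get
\[
\sum_{y\in Y}\bigl([Z\cup\{y\}]-[Z'\cup\{y\}]\bigr)=0
\]
for every $c$-subset $Y\subset R$ and all $(c-1)$-subsets $Z,Z'\subset R\setminus Y$.

Now fix $(c-1)$-subsets $Z,Z'\subset R$ with $|Z\cup Z'|=c$. The function $f(y)=[Z\cup\{y\}]-[Z'\cup\{y\}]$ is defined on the $2c$-set $R\setminus(Z\cup Z')$ and has sum zero over each $c$-subset. It is therefore constant, and it vanishes because $p\nmid c$. Since $c\ge2$, any two $c$-subsets of $R$ that differ in one element have the form $Z\cup\{y\}$ and $Z'\cup\{y\}$. So all the vectors $[\sigma C]$ coincide, which proves the claim.
\end{proof}

For Theorem~\ref{gap} we need to know when the increase is at least $2$.

\begin{lemma}\label{two}
Let $\lambda\ne\tau(d)$. Suppose that $\X$ consists of $h\ge1$ blocks $X_1,\dots,X_h$ of size greater than $1$ and $k\ge1$ singletons, and that $W=D(\X)\ne0$. Form $\X_i$ by detaching a point $x_i$ from $X_i$, and put $g=\max_i\dim D(\X_i)-\dim W$. Then $g\ge1$. If moreover $k\ge3$, $\dim W>h$ and $\lambda\ne\eta(d)$, then $g\ge2$.
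\end{lemma}

\begin{proof}
Let $Z$ be the union of the singletons; the group $\Sigma(Z)$ acts on $W$. For $z\in Z$, let $W_{i,z}$ be the space of vectors of $W$ fixed by $\Sigma(X_i\cup\{z\})$. By Lemma~\ref{exch} it has codimension at most $g$. The intersection of all $W_{i,z}$ is fixed by $\Sigma_d$, so $g\ge1$.

Suppose that the further assumptions hold and $g=1$. We first show that
\begin{equation}\label{refl}
(1-(y\,y'))W\subset W_{i,z}\quad\text{for all $i$ and all distinct } y,y',z\in Z.
\end{equation}
Fix $i$ and put $x=x_i$, $X=X_i\setminus\{x\}$ and $U=D(\X_i)$. For $t\in Z\cup\{x\}$, let $H_t\subset U$ be the space attached to the partition obtained from $\X_i$ by adjoining $t$ to $X$. Then $H_x=W$, the group $\Sigma(Z\cup\{x\})$ permutes the $H_t$ naturally, and $H_t\cap H_{t'}$ is fixed by $\Sigma(X\cup\{t,t'\})$ for $t\ne t'$.

If the $H_t$ all coincide, then $W=W_{i,z}$ and (\ref{refl}) is clear. Otherwise they are pairwise distinct hyperplanes of $U$. The transposition $(y\,y')$ acts on $U/H_z$ and $U/H_x$ by the same scalar $\pm1$, because it commutes with $(z\,x)$. Assume that this scalar is not $1$. Then $H_y\cap H_{y'}$, being fixed by $(y\,y')$, lies in $H_z\cap H_x$ and so equals it. Thus $(y\,y')$ acts as a scalar on $U/(H_y\cap H_{y'})$, although it interchanges $H_y$ and $H_{y'}$. This is impossible. Hence $(1-(y\,y'))W\subset H_z\cap H_x\subset W_{i,z}$, and (\ref{refl}) is proved.

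By (\ref{refl}), $(1-(y\,y'))W$ is fixed by every permutation that fixes $y$ and $y'$. If $W$ were fixed by $\Sigma(Z)$, then $\bigcap_iW_{i,z}$ would be fixed by $\Sigma_d$ for any one $z\in Z$, forcing $\dim W\le h$. So we may assume that $1,2,3\in Z$ and that $u=(1-(1\,2))w\ne0$ for some $w\in W$. For $a\ne b$, define $u_{ab}=\sigma u$, where $\sigma(1)=a$ and $\sigma(2)=b$. This is well defined and $u_{ba}=-u_{ab}$. The vector
\[
u_{12}+u_{23}+u_{31}=\sum_{\sigma\in\Sigma_3}\sgn(\sigma)\,\sigma w
\]
lies in $(1-(y\,y'))W$ for all three pairs $y,y'$ in $\{1,2,3\}$. Since $d\ge5$, it is fixed by $\Sigma_d$, and so it is zero.

Let $v_1,\dots,v_d$ be the standard basis of the permutation module $P$. By the relations just proved, $v_a-v_b\mapsto u_{ab}$ defines a nonzero homomorphism from the sum-zero submodule of $P$ to $D$. Thus $D$ is a composition factor of $P$, and $\lambda\in\{\tau(d),\eta(d)\}$ by Lemma~\ref{eta}. This is a contradiction.
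\end{proof}

\begin{proposition}\label{slope}
Let $d\ge4$ and $\lambda\ne\tau(d),\eta(d)$. Assume that $\lambda$ has at most $m$ parts, $w_m(\lambda)\ge m-2$ and $m\le m'\le d$. Then
\[
w_{m'}(\lambda)\ge w_m(\lambda)+2(m'-m)-5.
\]
\end{proposition}

\begin{proof}
Start from $\X$ with $m$ blocks and $\dim D(\X)=w_m(\lambda)$, and detach $m'-m$ points one at a time. The first step does not decrease the dimension, and it creates a singleton. By Lemma~\ref{two}, each later step can be chosen to gain at least $1$. After $j\ge4$ steps there are at least $j$ singletons and at most $m$ other blocks, and the dimension is at least $m-2+j-1>m$. So from the fifth step on we can gain at least $2$. For every $j$, the total gain after $j$ steps is at least $2j-5$.
\end{proof}

\section{Restricted modules with small weight multiplicities}

Put
\[
\C_n=\{M\in\Irr^pG_n\mid\omega(M)\notin\Omega_p(G_n),\ d(M)>n\}.
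\]
This set is closed under duality, and $\delta(M)\ge2$ on it by (\ref{basic}). For $M\in\C_n$, write the coefficients of $\omega(M)$ as
\[
(a_1,\dots,a_n)=(0^x,b_1,\dots,b_l,0^y),\qquad b_1b_l\ne0.
\]
Let $M(x',y')$ be the simple $G_{x'+l+y'}$-module with coefficients $(0^{x'},b_1,\dots,b_l,0^{y'})$. The partition $\lambda(M(x',y'))$ does not depend on $y'$. With $\delta=\delta(M)$ we have
\begin{equation}\label{degs}
\pdeg M(x',y')\ge(x'+1)\delta+l-1,\qquad \pdeg M(x',y')^*\ge(y'+1)\delta+l-1.
\end{equation}

\begin{corollary}\label{drop}
Let $M\in\C_n$, and let $M'$ be the simple $G_{n-1}$-module with coefficients $(a_1,\dots,a_{n-1})$. Then $\wdeg M>\wdeg M'$.
\end{corollary}

\begin{proof}
We have $\wdeg M'=w_n(\lambda(M))$. Apply Proposition~\ref{strict} with $m=n$.
\end{proof}

For $j\ge2$, let $\theta_j=(1,0,\dots,0,-1)\in\mathbb Z^j$ and $\zeta(j)=\mult_{\theta_j}(0)$. It is well known that $\zeta(j)=j-2$ if $p\mid j$, and $\zeta(j)=j-1$ otherwise.

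\begin{lemma}\label{adj}
Let $M\in\Irr^pG_n$ be the restriction of $L(\lambda)$, where
\[
\lambda=(\beta_1,\dots,\beta_r,0^k,-\gamma_s,\dots,-\gamma_1),\qquad k\ge1,
\]
and $\beta,\gamma$ are nonempty partitions.
\begin{itemize}
\item[$(i)$] Let $\gamma=(1)$ and $h\le n-1$. If $\nu\in\mathbb Z_{\ge0}^h$ has sum $|\beta|-1$, then $\wdeg M\ge\mult_\beta(\nu,1)\,\zeta(n+1-h)$.
\item[$(ii)$] If $|\beta|,|\gamma|\ge2$ and $k\ge4$, then $\wdeg M\ge\lfloor(k-4)^2/4\rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
The weights of $L(\lambda)$ lie in the convex hull of the permutations of $\lambda$. So in each weight the positive coordinates have sum at most $|\beta|$, and the negative ones have sum at least $-|\gamma|$.

$(i)$ Add up the weight spaces whose first $h$ coordinates are $\nu$. The result is a $GL_{n+1-h}(K)$-module all of whose nonzero weights are roots. Hence $L(\theta_{n+1-h})$ occurs in it as a composition factor with multiplicity $\mult_\lambda(\nu,\theta_{n+1-h})$. By Smith's theorem this number is $\mult_\beta(\nu,1)$.

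$(ii)$ Put $k_1=\lfloor k/2\rfloor$ and $k_2=k-k_1$. Remove two nodes from each of the diagrams of $\beta$ and $\gamma$, obtaining partitions $\bar\beta$ and $\bar\gamma$. Let $U$ be the sum of the weight spaces with weights
\[
(\bar\beta_1,\dots,\bar\beta_r,\ \mu^1,\ \mu^2,\ -\bar\gamma_s,\dots,-\bar\gamma_1),
\]
where each $\mu^i\in\mathbb Z^{k_i}$ has sum zero. It is a module for $GL_{k_1}(K)\times GL_{k_2}(K)$, and $(\theta_{k_1},\theta_{k_2})$ is one of its weights by Theorem~\ref{sat}. The positive coordinates of any weight $(\mu^1,\mu^2)$ of $U$ have sum at most $2$. So if both $\mu^i$ are nonzero, both are roots. Thus $(\theta_{k_1},\theta_{k_2})$ is a maximal weight of $U$, and it is the highest weight of a composition factor. Therefore $\wdeg M\ge\zeta(k_1)\zeta(k_2)\ge(k_1-2)(k_2-2)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{gap}(i)$]
The partition $\eta(e)$ is restricted. As $n+1\le e\le(n+1)(p-1)$, there is a vector with sum $e$ and $n+1$ coordinates in $\{1,\dots,p-1\}$. So Lemma~\ref{eta} gives the weight degree.

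Put $E=E_n(e)$. If $\eta(e)$ has at most $n$ parts, then $\pdeg E=e>n$. Otherwise $\omega(E)=\omega_1+b\omega_n$ with $b>0$, and again $\pdeg E>n$. Finally, $\pdeg E^*=(n+1)\eta(e)_1-e$. This is at least $n+1$: for $e>p$ we have $\eta(e)_1=p$, and for $e\le p$ we have $\eta(e)_1\ge\max\{3,e-2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
For $(ii)$, assume by duality that $\pdeg M=d$, and put $\lambda=\lambda(M)$. By Corollary~\ref{stable}, $\wdeg M=\dim D_\lambda$. This exceeds $1$ because $\lambda\ne\tau(d),(1^d)$. The lower bound follows from Theorem~\ref{James}$(i)$. The upper bound holds because the squares of the dimensions of the simple $K\Sigma_d$-modules have sum at most $d!$.

Now let $M\in\C_n$ and $\delta=\delta(M)$. If $\delta=2$, then $\pdeg M=n+1$ by (\ref{basic}), and $(i)$ follows from $(ii)$ and Theorem~\ref{James}$(i)$. For $\delta\ge3$ we prove by induction on $n$ that
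\begin{equation}\label{claim}
\wdeg M\ge n-1,\quad\text{and}\quad\wdeg M\ge n\ \text{ if } p=2.
\end{equation}
This is trivial for $n\le2$, where $\delta\ge3$ forces $p>2$. Let $n\ge3$. By duality we may assume that $x\le y$.

(a) Let $y\ge1$ and put $M'=M(x,y-1)$. By Corollary~\ref{drop}, $\wdeg M>\wdeg M'$. We have $\pdeg M'=\pdeg M>n$, and (\ref{degs}) gives
\[
\pdeg (M')^*\ge3y+l-1\ge x+y+l=n.
\]
So if $\omega(M')\notin\Omega_p(G_{n-1})$, then $M'\in\C_{n-1}$ and the induction hypothesis applies. Otherwise $\omega(M')=\delta\omega_{n-1}$, because $\omega(M)\notin\Omega_p(G_n)$. In that case $p>2$, $y=1$ and $x=n-2\le1$. Thus $n=3$ and $\wdeg M\ge2=n-1$.

(b) Let $x=y=0$. Lemma~\ref{Kle} gives $\wdeg M\ge n-1$, so assume that $p=2$. If $a_j\ne0$ for some $j$ with $2<j<n-1$, the same lemma gives $\wdeg M\ge(j-1)(n-j)+1\ge n$. Otherwise $\delta\le4$, and by duality we may assume that $a_{n-1}=1$. Let $M'$ be as in Corollary~\ref{drop}.

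If $\delta=4$, then $M'\in\C_{n-1}$ and $\delta(M')=3$, so $\wdeg M'\ge n-1$ by induction. If $\delta=3$ and $n$ is odd, then $\wdeg M'=\zeta(n)=n-1$. In both cases $\wdeg M\ge n$. If $\delta=3$ and $n$ is even, apply Lemma~\ref{adj}$(i)$ to $M^*$ with $\beta=(2,1)$ and $\nu=(1,1)$. It gives $\wdeg M\ge2\zeta(n-1)=2(n-2)\ge n$. This proves (\ref{claim}).

Sharpness follows from Theorem~\ref{gap}$(i)$. For odd $p$ the interval $[n+1,(n+1)(p-1)]$ contains a multiple of $p$, and for $p=2$ we take $e=n+1$.
\end{proof}

For $M\in\C_n$ put $F(M)=2n-\wdeg M$. By Theorem~\ref{main}, $F(M)\le n+1$. We have to show that $F(M)\le28$ when $M$ is not exceptional.

\begin{lemma}\label{base}
If $M\in\C_n$ is not exceptional and $x,y\le1$, then $F(M)\le18$.
\end{lemma}

\begin{proof}
We may assume that $n\ge18$. If $a_j\ne0$ for some $j$ with $4\le j\le n-3$, then Lemma~\ref{Kle} gives $\wdeg M\ge2(n-5)+1$. Otherwise $M$ is as in Lemma~\ref{adj}, with $r,s\le3$ and $k\ge n-5$. If $|\beta|,|\gamma|\ge2$, then $\wdeg M\ge\lfloor(n-9)^2/4\rfloor\ge2n-18$. So by duality we may assume that $\gamma=(1)$. Put $b=|\beta|$.

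If $\beta=(1^b)$ with $b\ge2$, then $\pdeg M^*=n+2-b\le n$, which is impossible. Suppose that $\beta=\tau(b)$. Then $1\le b\le3(p-1)$, and $M^*$ is the restriction of $L(\eta(e))$ with $e=(n+1)(p-1)-b+1>p$. Since $e\ge\pdeg M^*>n$, the module $M$ is exceptional, contrary to assumption.

Hence $\dim D_\beta>1$. It follows that $w_5(\beta)\ge2$, by Corollary~\ref{stable} if $b\le5$ and by Proposition~\ref{strict} with $m=4$ if $b>5$. Detaching a point if necessary, we find $\nu$ with at most $5$ coordinates and $\mult_\beta(\nu,1)\ge2$. Lemma~\ref{adj}$(i)$ now gives $\wdeg M\ge2(n-6)$.
\end{proof}

\begin{lemma}\label{ext}
Let $M\in\C_n$ be nonexceptional and let $1\le y'\le y$. Suppose that $M'=M(x,y')$ belongs to $\C_{n'}$, where $n'=x+l+y'$. Then $M'$ is not exceptional and $F(M)\le F(M')+5$.
\end{lemma}

\begin{proof}
Put $\lambda=\lambda(M)=\lambda(M')$ and $d=|\lambda|$. Note that $n'\ge3$, since otherwise $\omega(M')$ is a multiple of $\omega_1$. The coefficient of $\omega_1$ in $\omega(E_n(e))$ is always nonzero, and that of $\omega_n$ is nonzero if $\eta(e)$ has $n+1$ parts. So a module in $\C_n$ with $a_n=0$ is exceptional exactly when its partition has the form $\eta(e)$. Hence $\lambda\ne\eta(d)$ and $M'$ is not exceptional.

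We also have $\lambda\ne\tau(d)$ and $n+1\le d$, and Theorem~\ref{main} gives $w_{n'+1}(\lambda)\ge n'-1$. Apply Proposition~\ref{slope} with $m=n'+1$ and $m'=n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{gap}(ii)$]
Assume by duality that $x\le y$. If $y=0$, use Lemma~\ref{base}. If $x=0<y$, then $M(0,1)\in\C_{l+1}$ by (\ref{degs}), and Lemmas~\ref{base} and~\ref{ext} give $F(M)\le23$.

Let $x\ge1$. No module $M(x',y')$ with $x',y'\ge1$ is exceptional or has its highest weight in $\Omega_p$. Choose the least $y'\ge1$ such that $M'=M(x,y')$ belongs to $\C_{n'}$, where $n'=x+l+y'$. By Lemma~\ref{ext} it suffices to show that $F(M')\le23$.

If $y'=1$, note that $M(1,1)\in\C_{l+2}$ by (\ref{degs}). Lemma~\ref{base} and the dual form of Lemma~\ref{ext} then give $F(M')\le23$.

If $y'>1$, put $Q=M(x,y'-1)^*$, $e=\pdeg Q$ and $\delta=\delta(M)$. The choice of $y'$ implies that $e\le n'-1$ and $e+\delta=\pdeg(M')^*\ge n'+1$. By (\ref{degs}), $e\ge2\delta$, and so $n'+1\le3e/2$. If $e\le14$, then $F(M')\le n'+1\le21$.

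Let $e\ge15$ and $\kappa=\lambda(Q)$. Then $\kappa\ne\tau(e),(1^e)$. Since $\kappa_1=\kappa_2$, we also have $\kappa\ne\eta(e),(2,1^{e-2})$. By Lemma~\ref{eta}, Theorem~\ref{James}$(ii)$ and Corollary~\ref{stable},
\[
\wdeg M'\ge\wdeg Q=\dim D_\kappa\ge3e>2n'.
\]
Thus $F(M')<0$, which completes the proof.
\end{proof}

\noindent{\bf Remark.} For $p\ne3$ and $n\ge4$, the module with highest weight $\omega_1+\omega_2+\omega_n$ belongs to $\C_n$ and is not exceptional. It is a composition factor of $L(2,1)\otimes V^*$, whose weight degree is $2n$. So the coefficient $2$ in Theorem~\ref{gap} cannot be increased for these $p$.

\section{Modules that are not $p$-restricted}

The product formula in Theorem~\ref{nonres} comes from \cite[Lemma 3.10]{BOS}; we recall the short argument. The rest of the proof develops the idea of \cite[Proposition 3.12]{BOS}, that a carry in the $p$-adic expansion of $\delta(M)$ produces large multiplicities.

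\begin{proof}[Proof of Theorem~$\ref{nonres}$]
Let $s$ be a cut, and write $M=A\otimes C^{[s]}$ with $A=\bigotimes_{k<s}M_k^{[k]}$. Suppose that $\mu+p^s\nu=\mu'+p^s\nu'$, where $\mu,\mu'$ are weights of $A$ and $\nu\ne\nu'$ are weights of $C$. The nonzero element $\nu'-\nu$ of the root lattice takes a value at least $2$ on some coroot. But the values of $\mu-\mu'$ on coroots are at most $2\delta(A)<2p^s$. This contradiction shows that $\wdeg M=\wdeg A\cdot\wdeg C$, and the product formula follows by induction.

Let $B=\bigotimes_{k=0}^{s}B_k^{[k]}$ be a segment. The definition of a cut and divisibility by powers of $p$ give
\begin{equation}\label{carry}
\sum_{k<t}p^k\delta(B_k)\ge p^t\qquad(1\le t\le s).
\end{equation}
Assume that $w=\wdeg B\le n/2$ and that $(a)$ fails. Either $B=B_0$ or $\delta(B_0)\ge p$, so $\omega(B_0)\notin\Omega_p(G_n)$. As $\wdeg B_0\le w<n-1$, Theorem~\ref{main} allows us to assume, after dualizing, that $\pdeg B_0\le w+2$. Put $\lambda^k=\lambda(B_k)$. Since $\lambda^0\ne(1^{w+2})$, it has at most $w+1$ parts.

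We prove by induction on $t$ that $\pdeg B_t<w$ for $1\le t\le s$. By the induction hypothesis, each $\lambda^k$ with $k<t$ has at most $w+1$ parts. Take $\delta(B_k)$ copies of $p^k$ for each $k<t$ and add them in decreasing order. By (\ref{carry}), some partial sum equals $p^t$. Thus $p^t=\sum_{k<t}c_kp^k$ with $0\le c_k\le\delta(B_k)=\lambda^k_1$.

Let $I=\{1\}\cup\{w+2,\dots,n+1\}$, so that $|I|=n+1-w>w$. By Theorem~\ref{sat}, $\lambda^k+c_k(\varepsilon_i-\varepsilon_1)$ is a weight of $B_k$ for $i\in I$ and $k<t$. Hence there is a vector $\nu$ such that $\nu+p^t\varepsilon_i$ is a weight of $A=\bigotimes_{k<t}B_k^{[k]}$ for every $i\in I$.

Suppose that $d=\pdeg B_t\ge w$. Choose $J\subset I$ with $|J|=w+1$. Choose $\kappa\in\mathbb Z_{\ge0}^{n+1}$ with sum $d+1$ whose coordinates differ by at most $1$. It has at least $w+1$ positive coordinates, so we can arrange that $\kappa_i>0$ for all $i\in J$.

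Let $i\in J$. After a smallest coordinate of $\kappa-\varepsilon_i$ is deleted, the remaining $n$ coordinates differ by at most $1$ and have sum at most $d$. Therefore the decreasing rearrangement of $\kappa-\varepsilon_i$ is dominated by every partition of $d$ with at most $n$ parts. By Theorem~\ref{sat}, $\kappa-\varepsilon_i$ is a weight of $B_t$. So $\nu+p^t\kappa$ has multiplicity at least $w+1$ in $A\otimes B_t^{[t]}$. This module is a tensor factor of $B$, which contradicts $\wdeg B=w$. Hence $(b)$ holds, or $(c)$ if we dualized.

For the last assertion let $p=2$, $n\ge7$, $n\equiv3\pmod4$ and $k=(n+3)/2$. Let $B_0$ have highest weight $\omega_1+\omega_k$. By Lemma~\ref{eta}, its weights are the permutations of $(2,1^{k-1})$, with multiplicity $1$, and those of $(1^{k+1})$, with multiplicity $k-1$. The module $B=B_0\otimes(V^*)^{[1]}$ is a segment. Its weights with $k+1$ odd coordinates have multiplicity $k-1$. Its other weights have $k-1$ odd coordinates and multiplicity at most $n+2-k$. Thus $w=\wdeg B=(n+1)/2$. However, $\pdeg V^*=n$ and $\pdeg B_0^*=(3n-1)/2$ both exceed $w+2$, so none of $(a)$--$(c)$ holds.
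\end{proof}

\noindent{\bf Remark.} Conversely, fix the partitions $\lambda(B_k)$ and let $n$ grow. A weight of $\bigotimes_kB_k^{[k]}$ has at most $\sum_k\pdeg B_k$ nonzero coordinates, and its multiplicity depends only on these. So the weight degree is eventually constant. Thus the alternatives $(b)$ and $(c)$ do give modules whose weight degree is small compared with $n$.

\end{document}
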